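# Optimal information bounds on the exploration bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiao, Han and Weissman bounded the bias of an adaptively selected measurement by mutual information when exponential moments exist, and by other dependence measures otherwise. We replace their bounds by a single stronger bound that needs only first moments. For every choice of marginals and every information budget, it equals the worst-case bias up to a relative error of 1/ln(1/p\*), where p\* is the largest selection probability. We also find the optimal mutual-information bound for sample means with a finite β-th moment. For correlated measurements driven by independent noise with log-concave tails, we determine the largest bias up to a universal factor. For Rademacher noise this extends the distributional Bernoulli theorem to every information budget.

## 1. Setting and previous results

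Let $X_i=\phi_i-\mu_i$, $1\le i\le n$, be centered integrable measurements with laws $\nu_i$, where $n\ge2$. The selected index $T$ has law $p$, with all $p_i>0$. Put
$$p_*=\max_i p_i,\qquad L_i=\frac{P(T=i\mid X)}{p_i}.$$
For a continuous convex $f:[0,\infty)\to[0,\infty)$ with $f(1)=0$, let $I_f=\sum_ip_iEf(L_i)$. The choice $f_0(x)=x\ln x-x+1$ gives $I=I(T;X)$, and $|x-1|^\alpha$ gives the measure $I_\alpha$ of [1].

Extending Russo and Zou [2], Jiao, Han and Weissman [1, Theorems 2 and 3] proved
$$EX_T\le\inf_{\lambda>0}\frac{I+\sum_ip_i\psi_i(\lambda)}{\lambda},\qquad \psi_i(\lambda)=\ln Ee^{\lambda X_i},\tag{1}$$
$$EX_T\le\Big(\sum_ip_iE|X_i|^\beta\Big)^{1/\beta}I_\alpha^{1/\alpha},\qquad \frac1\alpha+\frac1\beta=1.\tag{2}$$
They also proved an Orlicz version of (2), and showed that (2) is tight up to logarithms for one family of examples.

Later work took three directions.

* **Other dependence measures.** See [3, 4, 5]. Agrawal and Horel [6] found the optimal change-of-measure bound for a single pair of distributions and a given $f$-divergence. For relative entropy it is still governed by $\psi_i$.
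* **No information constraint.** Bounds using only the law of $T$ appear in [7]. The largest bias for a prescribed law of $T$ is known up to constants for Gaussian processes (Fernique and Talagrand; see [8]) and for Rademacher processes (Liu and Zadik [9], strengthening Bednorz and Latała [10]). See [11] for log-concave tails.
* **Two-sided bounds under an information constraint.** For Gaussian processes, Liu [8, 12] showed that the largest bias subject to $I\le R$ is of order $\int_0^\infty\sqrt{\min\{R,r(\sigma)\}}\,d\sigma$. Here $r$ is the rate–distortion function of the index.

To my knowledge, no such characterization was known for arbitrary marginals or for general Rademacher processes. We give both.

## 2. Results

### 2.1 Arbitrary marginals

Define
$$K_i(\lambda)=\inf_{c\in\mathbb R}E\max_{0\le x\le1/p_i}\big[(\lambda X_i-c)(x-1)-f(x)\big],\qquad 
U_f(R)=\inf_{\lambda>0}\frac{R+\sum_ip_iK_i(\lambda)}{\lambda}.$$
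These quantities are always finite. Write $U=U_{f_0}$. In that case
$$K_i(\lambda)=\inf_c\{c-1+E\exp_{p_i}(\lambda X_i-c)\},$$
where $\exp_p$ is the exponential function continued along its tangent line beyond $\ln(1/p)$.

Let $W(R)$ be the supremum of $EX_T$ over all joint laws with $X_i\sim\nu_i$, $T\sim p$ and $I(T;X)\le R$. Let $W_{\rm ind}(R)$ be the same supremum when the $X_i$ are independent.

**Theorem 1.** The following hold for all centered integrable marginals, all $p$ and all $R\ge0$.

**(a)** $EX_T\le U_f(I_f)$. For the corresponding choices of $f$, this bound is at most (1), (2) and the Orlicz bound of [1] (with finite conjugate function).

**(b)** With $\rho=1-\dfrac{1-p_*}{\ln(1/p_*)}$,
$$\rho\,U(R)\le W(R)\le U(R),\qquad W_{\rm ind}(R)\ge\tfrac\rho2\,U(R).$$

**(c)** Suppose $p_*\le\frac12$ and $f(x)=\Phi(|x-1|)$, with $\Phi$ convex and nondecreasing. For independent $X_i$, some rule with $T\sim p$ and $I_f\le R$ has $EX_T\ge U_f(R)/10$.

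For example, if $T$ is uniform, no bound in terms of the marginals and $I$ can improve on $U(I)$ by a relative amount greater than $1/\ln n$.

A variant remains sharp even when $p_*$ is close to 1. Put
$$\Lambda_i(\lambda)=\inf_c\big\{p_ic+E\ln(1-p_i+p_ie^{\lambda X_i-c})\big\},\qquad V(R)=\inf_{\lambda>0}\frac{R+\sum_i\Lambda_i(\lambda)}\lambda .$$

**Theorem 2.** For all marginals, all $p$ and all $R\ge0$,
$$\tfrac12V(R)\le W_{\rm ind}(R)\le V(R)\le W(R)\le2V(R).$$

### 2.2 Heavy-tailed sample means

Let $\phi_i=\frac1m\sum_{j=1}^m\ell_i(Z_j)$ with $Z_1,\dots,Z_m$ i.i.d., and let $\sigma_r=\max_i\|\ell_i(Z_1)-\mu_i\|_r$. The case $m=1$ is the general setting of [1]. Here $T$ may have any law.

**Theorem 3.** For $1<\beta<\infty$,
$$|EX_T|\le \mathbf 1_{\{\beta>2\}}\,\sigma_2\sqrt{\frac{2I}m}+c_{\beta,n}\,\sigma_\beta\,n^{1/\beta}\Big(\frac{I}{m\ln n}\Big)^{1-1/\beta},\tag{3}$$
where $\sup_nc_{\beta,n}<\infty$ and $c_{\beta,n}\to1$ as $n\to\infty$.

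For all $n,m$ and $0<R\le\ln n$, the largest bias subject to $\sigma_\beta\le1$ and $I\le R$ equals
$$\mathbf 1_{\{\beta>2\}}\sqrt{R/m}+n^{1/\beta}\big(R/(m\ln n)\big)^{1-1/\beta}$$
up to factors depending only on $\beta$. For $m=1$ it is $(1+o(1))\,n^{1/\beta}(R/\ln n)^{1-1/\beta}$ as $n\to\infty$, uniformly in $1\le R\le\ln n$.

The authors of [1] asked for a natural soft form of the maximal inequality $E\max_i|X_i|\le\sigma_\beta n^{1/\beta}$, which they could recover only for $\beta\ge2$. Theorem 3 gives one for every $\beta>1$, using Shannon information itself.

The gain over (2) can be polynomial. Take $\beta>2$, $\sigma_2\asymp\sigma_\beta\asymp1$, and a uniformly distributed $T$ that is a function of $X$. Then (2) and its refinement in [5] are at least of order $n^{1/\beta}m^{-1/2}$. Bound (3) gives the Fuk–Nagaev order $\sqrt{(\ln n)/m}+n^{1/\beta}m^{-(1-1/\beta)}$.

### 2.3 Known correlations

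Let $X_i=\langle a_i,\xi\rangle$, where $\xi\in\mathbb R^d$ has independent centered coordinates and $\Psi(\theta)=\ln Ee^{\langle\theta,\xi\rangle}$. Fix $p$, and for $a=(a_i)$ define
$$B(a,R)=\sup\{EX_T:\ T\sim p,\ I(T;X)\le R\},\qquad H(a)=B(a,\infty),$$
$$S(a,R)=\inf_{\lambda>0}\frac{R+\sum_ip_i\Psi(\lambda a_i)}\lambda,\qquad D(a,R)=\inf_{a=u+v}\big[H(u)+S(v,R)\big].$$
Thus $S$ is the bound (1), and $D\le S$.

Call a centered variable $\zeta$ *regular* if, for both signs, the function $x\mapsto-\ln P(\pm\zeta>x)\in[0,\infty]$ is convex on $[0,\infty)$ and is at most 1 at $x=0$. This includes all nondegenerate symmetric laws with log-concave tails. By Grünbaum's inequality it also includes all centered log-concave densities.

**Theorem 4.** There is a universal $C$ such that, if all coordinates of $\xi$ are regular, then for all $d,a,p$ and $R>0$,
$$D(a,R)/C\le B(a,R)\le D(a,R).$$
One can take $C=\sqrt2$ for Gaussian $\xi$ and $C=3$ for Rademacher $\xi$.

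For Rademacher noise the answer can be made explicit. Let $\omega_t(x)=\sum_j\min\{1,x_j^2/t^2\}$ and
$$\mathrm{RD}_a(t)=\min\{I(A;A')+E\,\omega_t(A-A')\},$$
where the minimum is over couplings in which $A$ and $A'$ both have the law of $a_T$. Liu and Zadik [9, Theorem 2.1] proved that, with universal constants,
$$H(a)\asymp\int_0^\infty \mathrm{RD}_a(t)\,dt.\tag{4}$$

**Theorem 5.** For Rademacher $\xi$ and every $R>0$, with universal constants,
$$B(a,R)\asymp\int_0^\infty\min\{R,\mathrm{RD}_a(t)\}\,dt .$$

### 2.4 Standard facts

The proofs use three facts repeatedly.

* For any law $Q$, $I(T;Y)\le\sum_ip_i\mathrm{KL}(P_{Y|T=i}\|Q)$.
* *Dilution.* Use a rule with probability $\theta$, and otherwise draw an independent index from $p$. This multiplies the bias and each $L_i-1$ by $\theta$. By convexity, the information is at most $\theta$ times its previous value.
* If $X$ is a function of data $Z$, we may redraw $T$ from its conditional law given $X$. This preserves the law of $(T,X)$ and makes $I(T;Z)=I(T;X)$.

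## 3. Proofs of Theorems 1 and 2

Let $\mathcal G$ be the set of families $g=(g_i)$, with $g_i=g_i(X_i)$, such that $0\le g_i\le1/p_i$ and $Eg_i=1$. Put
$$y_i=E[X_ig_i],\qquad b(g)=\sum_ip_iy_i.$$
Every selection rule gives an element $g_i=E[L_i\mid X_i]$ of $\mathcal G$, with $b(g)=EX_T$.

### 3.1 Duality

**Lemma 6.** Let $k_i:[0,1/p_i]\to[0,\infty)$ be continuous and convex, with $k_i(1)=0$. Then
$$\max\Big\{b(g):g\in\mathcal G,\ \sum_ip_iEk_i(g_i)\le R\Big\}$$
is given by the formula for $U_f(R)$, with $f$ replaced by $k_i$ in $K_i$. Every maximizer has all $y_i\ge0$.

*Proof.* The set $\{g:0\le g_i\le1/p_i\}$ is convex and weak\* compact in $\prod_iL^\infty(\nu_i)$. For $t>0$ and $c\in\mathbb R^n$, consider
$$tR+\sum_ip_iE\big[(X_i-c_i)(g_i-1)-tk_i(g_i)\big].$$
This is affine in $(t,c)$ and concave in $g$. It is weak\* upper semicontinuous in $g$, because $X_i\in L^1$ and $Ek_i(g_i)$ is convex and $L^2$-continuous. Hence Sion's minimax theorem applies.

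The infimum over $(t,c)$ equals $b(g)$ when $g$ is feasible, and $-\infty$ otherwise. The supremum over $g$ is computed pointwise, and gives the stated formula with $\lambda=1/t$.

If $y_i<0$, replacing $g_i$ by 1 preserves feasibility and increases $b$. ∎

*Proof of Theorem 1(a).* For the $g$ given by a rule, Jensen's inequality gives $\sum_ip_iEf(g_i)\le I_f$. Lemma 6 then yields $EX_T\le U_f(I_f)$.

Since $\exp_p\le\exp$, the choice $c=\psi_i(\lambda)$ shows that $K_i\le\psi_i$ when $f=f_0$. So our bound is at most (1).

For $f=|x-1|^\alpha$, apply Hölder's inequality to $b(g)=\sum_ip_iE[X_i(g_i-1)]$ in Lemma 6. This shows that our bound is at most (2).

Finally, suppose $EM(|X_i|/\sigma)\le1$ for an Orlicz function $M$, and take $f(x)=M^*(t|x-1|)$. Young's inequality gives $U_f(I_f)\le\sigma(1+I_f)/t$. The infimum of the right side over $t$ is the bound of [1, Theorem 4]. ∎

### 3.2 A two-sided cost

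For $g\in\mathcal G$, let $h_i=(1-p_ig_i)/(1-p_i)$. This is a probability density with respect to $\nu_i$. Define
$$C(g)=\sum_i\big[p_iEf_0(g_i)+(1-p_i)Ef_0(h_i)\big]=\sum_iE\,\mathrm{kl}(p_ig_i\|p_i),$$
where $\mathrm{kl}$ is binary relative entropy. We have
$$\max_{0\le\pi\le1}\{z(\pi-p)-\mathrm{kl}(\pi\|p)\}=\ln(1-p+pe^z)-pz.$$
Therefore Lemma 6 gives
$$V(R)=\max\{b(g):g\in\mathcal G,\ C(g)\le R\}.\tag{5}$$

**Lemma 7.** $V(R)\ge\rho\,U(R)$.

*Proof.* The ratio
$$\frac{f_0(x)}{(x-1)^2}=\int_0^1\frac{1-s}{1+s(x-1)}\,ds$$
is nonincreasing in $x$ and equals 1 at $x=0$. Since $h_i\ge0$ and $g_i\le1/p_i$,
$$f_0(h_i)\le(h_i-1)^2=\frac{(g_i-1)^2}{(1/p_i-1)^2}\le\frac{f_0(g_i)}{f_0(1/p_i)}.$$
Now $p_if_0(1/p_i)=\ln(1/p_i)-(1-p_i)$, so
$$p_if_0(g_i)+(1-p_i)f_0(h_i)\le\Big(1-\frac{1-p_i}{\ln(1/p_i)}\Big)^{-1}p_if_0(g_i).$$
The function $(1-p)/\ln(1/p)=\int_0^1p^s\,ds$ increases in $p$. Thus a maximizer $g$ for $U(R)$ has $C(g)\le R/\rho$. By convexity, $1+\rho(g-1)$ is feasible in (5), and its value is $\rho U(R)$. ∎

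### 3.3 Upper bounds in Theorem 2

For the $g$ given by a rule,
$$C(g)=\sum_iI(\mathbf 1_{\{T=i\}};X_i).$$
If the $X_i$ are independent, this is at most $\sum_iI(T;X_i)\le I$. By (5), $W_{\rm ind}\le V$.

For general dependence we use the fact, due to Vontobel [13], that
$$G(\pi)=\sum_i\big[\pi_i\ln\pi_i-(1-\pi_i)\ln(1-\pi_i)\big]$$
is convex on the probability simplex. We include the short proof. At an interior point, the second derivative in a direction $e$ with $\sum_ie_i=0$ is $\sum_iw(\pi_i)e_i^2$, where $w(x)=\frac{1-2x}{x(1-x)}$. It is nonnegative if all $\pi_i\le\frac12$. Suppose $\pi_1>\frac12$. The function $1/w$ is superadditive on $(0,\frac12)$, so
$$\sum_{i>1}\frac1{w(\pi_i)}\le\frac1{w(1-\pi_1)}=\frac1{|w(\pi_1)|}.$$
Cauchy–Schwarz then gives $|w(\pi_1)|e_1^2\le\sum_{i>1}w(\pi_i)e_i^2$, as required.

Take $\pi_i=P(T=i\mid X)$. The inequality $EG(\pi)\ge G(p)$ says that
$$\sum_iE\Big[(1-\pi_i)\ln\frac{1-\pi_i}{1-p_i}\Big]\le I.$$
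Hence $C(g)\le\sum_iE\,\mathrm{kl}(\pi_i\|p_i)\le2I$. By convexity, $(1+g)/2$ has cost at most $I$, and its value is $b(g)/2$. Thus $W\le2V$.

### 3.4 A dependent construction

Let $g$ be a maximizer in (5). Draw $T\sim p$. Given $T=i$, draw the coordinates independently, with
$$X_i\sim g_i\nu_i,\qquad X_j\sim h_j\nu_j\quad(j\ne i).$$
The marginals are correct because $p_jg_j+(1-p_j)h_j=1$. The bias is $b(g)$, and
$$I(T;X)\le\sum_ip_i\,\mathrm{KL}\Big(P_{X|T=i}\,\Big\|\bigotimes_j\nu_j\Big)=C(g)\le R.$$
Thus $W\ge V$.

### 3.5 An independent construction

This construction adapts the activation method from prophet inequalities and contention resolution [14].

Let the $X_i$ be independent, and let $g\in\mathcal G$ have all $y_i\ge0$. Given $X$, declare each $i$ active independently with probability $p_ig_i(X_i)$. Let $J$ be the first active index, with $J=\infty$ if there is none. Put
$$s_i=\prod_{j<i}(1-p_j),\qquad s=\prod_j(1-p_j).$$
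If $J<\infty$, set $T=J$. Otherwise choose $T=i$ with probability $p_i(1-s_i)/s$. These probabilities sum to 1, because $\sum_ip_is_i=1-s$. Since $P(J=i)=p_is_i$, we have $T\sim p$.

Given $J$, the coordinates are independent. The law of $X_j$ is $h_j\nu_j$, $g_j\nu_j$ or $\nu_j$ according as $j<J$, $j=J$ or $j>J$. Therefore
$$I(T;X)\le I(J;X)=\sum_js_j\big[p_jEf_0(g_j)+(1-p_j)Ef_0(h_j)\big]\le C(g).$$
Since $E[X_ih_i]=-p_iy_i/(1-p_i)$, the bias is
$$\sum_ip_iy_i\Big(s_i-\frac{(1-s_i)p_i}{1-p_i}\Big)=\sum_ip_iy_i\,\frac{s_i-p_i}{1-p_i}.$$

Scanning the indices in reverse order replaces $s_i$ by $s_i'=\prod_{j>i}(1-p_j)$. We have $s_i+s_i'\ge1+p_i$, so the two biases sum to at least $b(g)$. One of the two orders therefore has bias at least $b(g)/2$.

This proves $W_{\rm ind}\ge V/2$ and completes Theorem 2. Theorem 1(b) follows from Theorem 2, Lemma 7 and part (a). ∎

*Proof of Theorem 1(c).* Apply the same construction to a maximizer for $U_f(R)$, labeling the indices in the better order. Put
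$$N_i=\prod_{j<i}(1-p_jg_j),\qquad N=\prod_j(1-p_jg_j).$$
Then $L_i=g_iN_i+(1-s_i)N/s$, so
$$L_i-1=(g_i-1)N_i+(N_i-s_i)+\frac{1-s_i}{s}(N-s).$$
All factors in these products lie in $[0,1]$. Hence $|N_i-s_i|$ and $|N-s|$ are at most $\sum_jp_j|g_j-1|$. Also $s\ge\frac14$, because $1-x\ge4^{-x}$ on $[0,\frac12]$. Thus $(1-s_i)/s\le3$, and
$$\tfrac15|L_i-1|\le\tfrac15|g_i-1|+\tfrac45\sum_jp_j|g_j-1|.$$
Dilute the rule by $\frac15$. Jensen's inequality gives $I_f\le\sum_ip_iE\Phi(|g_i-1|)\le R$, and the bias is at least $U_f(R)/10$. ∎

## 4. Proof of Theorem 3

Let $\alpha$ be the conjugate exponent of $\beta$.

**Upper bound for $m=1$.** Let $\bar E$ denote expectation when $i\sim p$ is independent of $X$, and write $L=L_i$. Then
$$EX_T=\bar E[X_i(L-1)],\qquad \bar Ef_0(L)=I.$$
Fix $\tau>e$, and split the expectation according to whether $L>\tau$.

Since $f_0(L)\ge L(\ln L-1)$,
$$P(L_T>\tau)=\bar E[L\mathbf 1_{L>\tau}]\le\frac I{\ln\tau-1}.$$
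Also $E|X_T|^\beta\le\sum_iE|X_i|^\beta\le n\sigma_\beta^\beta$. By Hölder's inequality, the contribution of $\{L>\tau\}$ is at most
$$E\big[|X_T|\mathbf 1_{L_T>\tau}\big]\le\sigma_\beta n^{1/\beta}\Big(\frac I{\ln\tau-1}\Big)^{1/\alpha}.$$

On $\{L\le\tau\}$ there are two cases.

* If $\beta\le2$, then $\alpha\ge2$. Since $f_0''\ge1/\tau$ on $(0,\tau]$, we have $|L-1|^\alpha\le2\tau^{\alpha-1}f_0(L)$.
* If $\beta>2$, the standard inequality $f_0(1+h)\ge h^2/(2+2h_+/3)$ gives $|L-1|\le\sqrt{2f_0(L)}+\min\{f_0(L),\tau\}$. Moreover $\min\{f_0,\tau\}^\alpha\le\tau^{\alpha-1}f_0$.

By Hölder's inequality, the contribution of $\{L\le\tau\}$ is in both cases at most
$$\mathbf 1_{\{\beta>2\}}\sigma_2\sqrt{2I}+2\sigma_\beta\tau^{1/\beta}I^{1/\alpha}.$$
Taking $\tau=en^{1-\delta}$ proves (3) for $m=1$, with
$$c_{\beta,n}=\inf_{0<\delta<1}\big[(1-\delta)^{-1/\alpha}+2e\,n^{-\delta/\beta}(\ln n)^{1/\alpha}\big].$$
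This sequence is bounded and tends to 1.

**Upper bound for general $m$.** We use the individual-sample argument of Bu, Zou and Veeravalli [15]. Arrange that $I(T;Z_1,\dots,Z_m)=I$. Independence gives $\sum_jI(T;Z_j)\le I$. Apply the case $m=1$ to each $Z_j$ and average. The bound is increasing and concave in the information, so (3) follows.

**Lower bounds.** Put $\theta=R/\ln n$ and $q=\theta/(mn)$. Let $Z_j$ take each value in $\{1,\dots,n\}$ with probability $q$, and the value 0 otherwise. Set
$$\ell_i(z)=(q+q^\beta)^{-1/\beta}(\mathbf 1_{z=i}-q),$$
so that $\sigma_\beta\le1$. Let $T$ be the first nonzero sample, or a uniform index if there is none.

A nonzero sample occurs with probability $\eta=1-(1-\theta/m)^m$, and $(1-e^{-1})\theta\le\eta\le\theta$. Thus $I\le\eta\ln n\le R$. Moreover,
$$EX_T\ge(q+q^\beta)^{-1/\beta}\Big(\frac\eta m-q\Big)\ge\frac{\eta/\theta-1/n}{(1+n^{1-\beta})^{1/\beta}}\;n^{1/\beta}\Big(\frac\theta m\Big)^{1/\alpha}.$$
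The prefactor is bounded below by a positive constant for $n\ge2$. If $m=1$, then $\eta=\theta$ and the prefactor tends to 1. For $m=1$ and $1\le R\le\ln n$, the first term of (3) is of lower order. This proves the asymptotic statement.

For the remaining term, take the $\ell_i(Z_j)$ to be i.i.d. centered Gaussians with $\beta$-norm 1.

* If $R\ge\ln2$, select the largest of the first $\lfloor e^R\rfloor$ means.
* If $R<\ln2$, select the larger of the first two means with probability $(1+\sqrt R)/2$, and the smaller otherwise.

In both cases $I\le R$, and the bias is at least $\sqrt{R/m}$ times a positive constant depending only on $\beta$. The better of the two constructions matches the sum of the two terms up to a constant. ∎

## 5. Proof of Theorem 4

For any decomposition $a=u+v$, bound the bias of $u$ by $H(u)$ and that of $v$ by (1). This gives $B\le D$.

For the converse, duality produces conditional means that are attainable, but possibly only at a large information cost. We pass them through a noisy channel to reduce the information. We then restore the law of $\xi$ by a martingale coupling.

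Write $Y\preceq Y'$ if $EF(Y)\le EF(Y')$ for every convex $F$. Strassen's theorem [16] states that, for integrable vectors, this holds exactly when there is a coupling with $E[Y'\mid Y]=Y$. The link between convex order and the unconstrained functional $H$ appears in van Handel [17].

**Lemma 8.** If the coordinates of $\xi$ are regular, then $\Psi$ is finite near 0. Moreover, there are universal $\kappa_1,\kappa_2\ge1$ and laws $Q_y$, defined whenever $\Psi^*(y)<\infty$, such that for $Y\sim Q_y$,
$$Y-y\preceq\kappa_1\xi,\qquad \mathrm{KL}(Q_y\|Q_0)\le\kappa_2\Psi^*(y).\tag{6}$$

We first deduce the theorem from the lemma.

**Step 1: duality.** Write $\langle a,y\rangle_p=\sum_ip_i\langle a_i,y_i\rangle$. Let $\mathcal H$ be the set of families $y_i=E[\xi\mid T=i]$ arising from couplings with $T\sim p$. It is a weak\* continuous linear image of the set of selection kernels, so it is compact and convex. Also
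$$H(u)=\max_{y\in\mathcal H}\langle u,y\rangle_p.$$

The function $S(\cdot,R)$ is finite and positively homogeneous. It is convex, because it is the infimum over $t>0$ of the jointly convex function $tR+t\sum_ip_i\Psi(v_i/t)$. By the minimax theorem,
$$D(a,R)=\max_{y\in\mathcal H}\Big\{\langle a,y\rangle_p+\inf_v\big[S(v,R)-\langle v,y\rangle_p\big]\Big\}.$$
By homogeneity the inner infimum is $0$ or $-\infty$. Since $D\ge B\ge0$, it is 0 at a maximizer $y$. For this $y$ and every $v$,
$$\langle v,y\rangle_p\le S(v,R)\le R+\sum_ip_i\Psi(v_i).$$
Optimizing over $v$, we obtain
$$y\in\mathcal H,\qquad\langle a,y\rangle_p=D(a,R),\qquad\sum_ip_i\Psi^*(y_i)\le R.$$

**Step 2: construction of the rule.** Draw $T\sim p$, and given $T=i$ draw $Y\sim Q_{y_i}$. By (6), $E[Y\mid T]=y_T$ and $I(T;Y)\le\kappa_2R$.

Since $y\in\mathcal H$, we have $y_T\preceq\xi$. With $\xi'$ an independent copy of $\xi$,
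$$Y\preceq y_T+\kappa_1\xi'\preceq\xi+\kappa_1\xi'\preceq(1+\kappa_1)\xi.\tag{7}$$
The last comparison is Jensen's inequality.

By Strassen's theorem there is $\tilde\xi$, with the law of $\xi$, such that $E[\tilde\xi\mid Y]=Y/(1+\kappa_1)$. Generate it from $Y$ alone, so that $T\to Y\to\tilde\xi$ is a Markov chain. Then
$$I(T;\tilde\xi)\le\kappa_2R,\qquad E\langle a_T,\tilde\xi\rangle=\frac{D(a,R)}{1+\kappa_1}.$$
Dilution by $1/\kappa_2$ proves the theorem with $C=(1+\kappa_1)\kappa_2$.

For Gaussian $\xi$, let $Q_y$ be the law of $y+\xi$. Then $\kappa_1=\kappa_2=1$, and $\xi+\xi'$ in (7) has the law of $\sqrt2\,\xi$. This gives $C=\sqrt2$.

For Rademacher $\xi$, let $Q_y$ be the product law on $\{\pm1\}^d$ with mean $y$. Then $\mathrm{KL}(Q_y\|Q_0)=\Psi^*(y)$. The coordinates of $Y-y$ are independent, centered and in $[-2,2]$, so $Y-y\preceq2\xi$. This gives $C=3$. ∎

*Proof of Lemma 8.* Convex order is preserved under products, and both KL and $\Psi^*$ add over independent coordinates. So we may assume $d=1$. Rescale so that $E\xi_+=E\xi_-=1$, and let $N(x)=-\ln P(\xi>x)$. Every estimate below has a mirror image for the left tail.

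*Lower bounds on $\Psi^*$.* Markov's inequality gives $N(x)\ge2$ for $x\ge8$. Convexity and $N(0)\le1$ then give
$$N(u)\ge \frac{uN(x)}{2x}\qquad(u\ge x\ge8).$$
In particular, $P(|\xi|>u)\le2e^{-u/8}$ for $u\ge8$. Using $e^z\le1+z+z^2e^{|z|}/2$, we get $\Psi(\lambda)\le C_0\lambda^2$ for $|\lambda|\le1/16$. Hence
$$\Psi^*(y)\ge c_0y^2\qquad(|y|\le32),\tag{8}$$
where $C_0,c_0>0$ are universal.

Next, let $x\ge8$ and take a finite $\lambda$ with $\frac1{2x}\le\lambda\le\frac{N(x)}{4x}$. Then
$$Ee^{\lambda\xi}\le e^{\lambda x}+\int_x^\infty\lambda e^{\lambda u}e^{-2\lambda u}\,du=e^{\lambda x}+e^{-\lambda x}\le e^{2\lambda x}.$$
Letting $\lambda$ tend to $N(x)/(4x)$ gives $\Psi^*(y)\ge yN(x)/(8x)$ for $y\ge4x$. The choices $x=8$ and $x=y/4$ yield
$$\Psi^*(y)\ge\max\{y/32,\ N(y/4)/2\}\qquad(y\ge32).\tag{9}$$

*The channel.* For integers $k\ne0$, put
$$q_k=2^{-|k|}P(\operatorname{sgn}(k)\,\xi>4|k|)\le\frac{2^{-|k|}}{4|k|}.$$
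Then $\bar q=\sum_kq_k\le\frac12$, and $\bar m=32\sum_kkq_k$ satisfies $|\bar m|\le8$.

For $|y|<32$, define
$$Q_y=\sum_{k\ne0}q_k\delta_{32k}+w_+\delta_{160}+w_-\delta_{-160},\qquad w_\pm=\frac{1-\bar q}2\pm\frac{y-\bar m}{320}\ge\frac18.$$
This law has mean $y$, and
$$\mathrm{KL}(Q_y\|Q_0)\le\chi^2(Q_y\|Q_0)\le(y/80)^2.$$

For $y\ge32$, let $k=\lfloor y/32\rfloor$, and let $Q_y$ be the law on $\{32k,32(k+1)\}$ with mean $y$. Since $k+1\le y/16$,
$$\mathrm{KL}(Q_y\|Q_0)\le\ln(1/q_{k+1})\le y/16+N(y/4).$$
Define $Q_y$ in the mirror way for $y\le-32$. By (8) and (9), the second part of (6) holds.

*Convex order.* The variable $Z=Y-y$ is centered. We claim that
$$P(Z>u)\le P(16\xi>u)\qquad(u\ge192).$$
If $|y|\ge32$, the left side is zero. Otherwise only the masses $q_k$ with $32k>u-32$ contribute. Each is at most $2^{-k}P(\xi>u/16)$, which proves the claim.

For $t\ge192$, integrating the claim gives
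$$E(Z-t)_+\le E(16\xi-t)_+\le E(208\xi-t)_+.$$
For $0\le t\le192$,
$$E(Z-t)_+\le192-t+E(Z-192)_+\le208-t\le E(208\xi-t)_+.$$
Together with their mirror images and the equality of means, these inequalities are the standard criterion for $Z\preceq208\,\xi$. ∎

## 6. Proof of Theorem 5

Since $\mathrm{RD}_a$ is nonincreasing,
$$\mathcal J:=\int_0^\infty\min\{R,\mathrm{RD}_a(t)\}\,dt=\inf_{s>0}\Big\{sR+\int_s^\infty\mathrm{RD}_a(t)\,dt\Big\}.\tag{10}$$

**Lower bound on $B$.** Let $a=u+v$. Take an optimal coupling for $\mathrm{RD}_u(t)$. Draw $T$ and $T'$ conditionally independently, each from the conditional law of the index given the corresponding value of $u$. Data processing gives
$$I(a_T;a_{T'})\le I(u_T;u_{T'}).$$
Since $\omega_t(x+y+z)\le3[\omega_t(x)+\omega_t(y)+\omega_t(z)]$,
$$\mathrm{RD}_a(t)\le3\,\mathrm{RD}_u(t)+6E\,\omega_t(v_T).$$
For real $x$,
$$\int_s^\infty\min\{1,x^2/t^2\}\,dt\le2s\min\{x^2/s^2,|x|/s\}\le6s\ln\cosh(x/s).$$
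Here $\Psi(\theta)=\sum_j\ln\cosh\theta_j$. By (10), and by (4) applied to $u$,
$$\mathcal J\lesssim H(u)+\inf_{s>0}s\Big[R+\sum_ip_i\Psi(v_i/s)\Big]=H(u)+S(v,R).$$
Theorem 4 now gives $\mathcal J\lesssim D(a,R)\le3B(a,R)$.

**Upper bound on $B$.** We use clipped chaining, as in [9, 10], stopped at scale $s$.

Take a rule with $I(T;\xi)\le R$, and put $A=a_T$ and $t_k=2^ks$. Choose $K\ge1$ with $t_K\ge\max_i\|a_i\|_\infty$. Set $A_0=A$ and $A_K=0$. For $0<k<K$, draw $A_k$ from an optimal coupling for $\mathrm{RD}_a(t_k)$. Make these draws conditionally independent of each other and of $\xi$, given $A$. Define
$$r_0=R,\qquad r_k=\mathrm{RD}_a(t_k)\quad(0<k<K),\qquad r_K=E\,\omega_{t_K}(A).$$

For $0\le k<K$, let $\Delta_k$ be $A_k-A_{k+1}$ clipped coordinatewise to $[-3t_k,3t_k]$. Data processing and conditional independence give
$$I(\Delta_k;\xi)\le r_k+r_{k+1}.$$
Also,
$$E\|\Delta_k\|_2^2=9t_k^2\,E\,\omega_{3t_k}(A_k-A_{k+1})\le18t_k^2(r_k+r_{k+1}).$$
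Apply (1) with $\lambda=1/t_k$, and use $\Psi(\theta)\le\|\theta\|_2^2/2$. This gives
$$E\langle\Delta_k,\xi\rangle\le10\,t_k(r_k+r_{k+1}).$$

It remains to bound the residual $A-\sum_k\Delta_k$. Fix a coordinate $j$, and call level $k$ *bad* if $|(A-A_k)_j|>t_k$. Levels $0$ and $K$ are never bad, and no clipping occurs between two consecutive levels that are not bad.

If there is no bad level, the residual in coordinate $j$ is zero. Otherwise let $l$ be the largest bad level. The increments with $k>l$ sum to $(A_{l+1})_j$, so the residual has absolute value at most
$$t_{l+1}+3\sum_{k\le l}t_k\le8t_l.$$
The expected number of coordinates that are bad at level $k$ is at most $r_k$. Hence
$$E\Big\|A-\sum_k\Delta_k\Big\|_1\le8\sum_kt_kr_k.$$

Since $\|\xi\|_\infty=1$, we conclude that
$$E\langle A,\xi\rangle\lesssim\sum_{k=0}^Kt_kr_k\le sR+2\int_s^\infty\mathrm{RD}_a(t)\,dt+\frac{E\|A\|_2^2}{t_K}.$$
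Let $K\to\infty$ and minimize over $s$. By (10), $B(a,R)\lesssim\mathcal J$. ∎
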